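# A short proof of the Dardé–Royer theorem, and the exact critical time for Kolmogorov-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dardé and Royer proved that the equation $\partial_tu+q(y)^2\partial_xu-\partial_{yy}u=0$ has a critical time $T_c$ for boundary observability, lying between two explicit numbers $T_{\min}$ and $T_{\max}$. We give a short proof under the same hypotheses. It uses integration by parts and the contraction principle, and no spectral theory. The main point is that the sharp dissipation rate is needed only up to an error controlled by the observation, and in that form it follows from an energy identity. The same two energy computations also show that $T_c=T_{\min}$ in all cases.

## 1. Introduction

Let $\ell_\pm>0$, $I=(-\ell_-,\ell_+)$, $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Omega=\mathbb T\times I$. Let $q\in C^3(\bar I,\mathbb R)$ satisfy $q(0)=0$ and $m:=\min q'>0$. Consider
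$$
\partial_tu+q(y)^2\partial_xu-\partial_{yy}u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad u(0)\in L^2(\Omega).\tag{1}
$$
Problem (1) is *observable in time $T$* (through $\partial\Omega$) if there is $C$ such that every solution satisfies
$$
\|u(T)\|_{L^2(\Omega)}^2\le C\int_0^T\|\partial_\nu u(t)\|^2_{L^2(\partial\Omega)}\,dt .
$$
Put $a=q'(0)$ and $Q(y)=\int_0^yq\ge0$. Let $d$ be the smaller and $D$ the larger of the two numbers $Q(-\ell_-)$ and $Q(\ell_+)$. Set
$$
T_{\min}=d/a,\qquad T_{\max}=D/a .
$$

**Theorem A** (Dardé–Royer [7, Theorem 1.5]). *There is $T_c\in[T_{\min},T_{\max}]$ such that (1) is observable in every time $T>T_c$ and in no time $T<T_c$.*

### Previous work

For $q(y)=y$ and observation on a horizontal strip away from $y=0$, Beauchard [2] proved that a positive critical time exists. Koenig [9] obtained negative results for more general observation sets. Beauchard, Dardé and Ervedoza [4] computed critical times for Grushin equations, whose Fourier modes are governed by selfadjoint operators.

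To my knowledge, Theorem A is the best known result on boundary observability of (1), and the proof in [7] is the only one. That proof studies the non-selfadjoint operators $K_n=-\partial_{yy}+inq^2$ in four stages.

1. It approximates the resolvent of $K_n$ by gluing the resolvent of a complex harmonic oscillator to a growing number of complex Airy resolvents, on the line and on half-lines.
2. It deduces the decay of $e^{-tK_n}$ from a quantitative Gearhart–Prüss theorem.
3. It locates an eigenvalue by perturbation of Riesz projections and proves Agmon estimates for the eigenfunction.
4. It glues two Carleman estimates for large $n$, and uses a third for bounded $n$.

Arnaiz, Bony and Michel [1] have since obtained eigenvalue asymptotics and resolvent bounds for much more general imaginary potentials, again by comparison with model operators.

### What is new

Sections 2–5 give a complete proof of Theorem A from three lemmas.

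- Stages 1 and 2 are replaced by an energy identity for $u_y+\sqrt{in}\,(qq'/a)u$ (Lemma 2). Its boundary term has the wrong sign for proving decay. But this term is bounded by the observed quantity, so it does no harm.
- Stage 3 is replaced by a fixed point for a Riccati equation (Lemma 3). No Dirichlet eigenvalue is needed.
- Stage 4 is replaced by one Carleman estimate, with one weight for the whole interval and all $n$ (Lemma 1).

The only external fact used beyond elementary analysis is the standard regularity of the one-dimensional heat equation with a bounded potential. We bypass, and do not reprove, the auxiliary spectral and decay statements of [7].

Section 6 is not needed for Theorem A. It reuses the same computations to close the gap left in [7] when $d<D$.

**Theorem B.** *Under the same hypotheses, $T_c=T_{\min}$.*

### Credit for ideas

Balancing the cost of observing each Fourier mode against its dissipation is the strategy of [2, 3, 4, 7]. The Carleman computation is the classical one of [8], as in [7, Proposition 4.1], and weights built on $Q$ come from [4, 7]. Our treatment of the critical point of the weight resembles the use of Hardy inequalities and more singular time weights in [6]. The functional in Lemma 2 is of hypocoercive type [11]. Such functionals give the order $\sqrt n$ of the decay rate in [2, 5]. Ours is modelled on the annihilation operator of the harmonic oscillator, which yields the sharp constant.

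## 2. Reduction to one dimension

We write $\|\cdot\|$ and $\langle f,g\rangle=\int_If\bar g$ for the norm and scalar product of $L^2(I)$, and $[f]=f(\ell_+)-f(-\ell_-)$.

The operator $K_n$, with domain $H^2\cap H^1_0(I)$, is a bounded perturbation of the Dirichlet Laplacian. Hence $-K_n$ generates an analytic semigroup [10, §3.2]. The solutions of (1) are the series $\sum_ne^{inx}u_n(t,y)$ with $u_n(t)=e^{-tK_n}u_n(0)$, and
$$
\|\partial_\nu u(t)\|_{L^2(\partial\Omega)}^2=2\pi\sum_n\big(|\partial_yu_n(t,-\ell_-)|^2+|\partial_yu_n(t,\ell_+)|^2\big).
$$
This is Parseval's identity when $u(t)\in H^2(\Omega)$, as for the strong solutions of [7], and it serves as a definition in general. Solutions with a single mode are strong. So both notions of solution lead to criterion (4) below.

By complex conjugation it suffices to treat $n\ge0$. Put
$$
s=\sqrt{n/2},\qquad \mu=(1+i)s,\qquad\text{so that}\quad \mu^2=2is^2=in .
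$$
From now on $K=K_n$, and $u=u(t,y)$ denotes a solution of
$$
Pu:=u_t-u_{yy}+\mu^2q^2u=0,\qquad u|_{\partial I}=0,\qquad u(0)\in L^2(I).\tag{2}
$$
By analyticity, $u$ is smooth in $t>0$ with values in $H^2\cap H_0^1$. For fixed $s$, the $H^2$ norms of $u$ and $u_t$ grow at most polynomially in $1/t$ as $t\to0$. The equation shows that $u_{yy}$ is smooth in $t>0$ with values in $H^1_0$. In particular $u_{yy}=0$ on $\partial I$. We also have
$$
\tfrac12\tfrac{d}{dt}\|u\|^2=-\|u_y\|^2.\tag{3}
$$

Write $b(t)=|u_y(t,-\ell_-)|^2+|u_y(t,\ell_+)|^2$. Then (1) is observable in time $T$ if and only if
$$
\|u(T)\|^2\le C\int_0^Tb\tag{4}
$$
for all solutions of (2), with $C$ independent of $n$. By (3), this property persists when $T$ increases. Let $T_c$ be the infimum of the times for which it holds. We must prove that $d/a\le T_c\le D/a$.

Constants $C,c>0$, and the threshold in the phrase "for large $s$", may depend on $q$, $I$ and the parameters fixed in each statement. They never depend on $s$ or on the solution.

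## 3. The cost of observation

For Theorem A we need the next lemma only with $\chi=1$ and $\Psi=Q-\text{const}$. Then $\Psi'=q$ and the last term of (5) vanishes. The general case has the same proof and is used in Section 6. Double integrals are over $(0,\tau)\times I$.

**Lemma 1.** *Let $\tau>0$ and $\rho>1$. Let $\chi\in C^\infty(\bar I)$ and $\Psi\in C^4(\bar I)$ be real, with $\Psi''=q'$. Assume that $\Psi<0$ and $|\Psi'|\ge|q|$ on $\operatorname{supp}\chi$.*

*There are a constant $C$ and a compact interval $J\subset(0,\tau)$ of positive length with the following property. For each $s\ge0$ there is a function $\theta(t)\ge s$ on $(0,\tau)$, with $\theta\le\rho s+C$ on $J$, such that all solutions of (2) satisfy*
$$
\iint e^{2\theta\Psi}|\chi u|^2\le C\int_0^\tau b+C\iint e^{2\theta\Psi}|P(\chi u)|^2.\tag{5}
$$

*Proof.* Take
$$
\theta(t)=\frac{\sqrt\rho\,s+\sigma}{\sin^2(\pi t/\tau)},\qquad J=\{t\in(0,\tau):\sin^2(\pi t/\tau)\ge\rho^{-1/2}\},
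$$
where the constant $\sigma\ge1$ will be fixed below. Then $\theta+|\theta'|+|\theta''|\le C\theta^2/\sigma$, with $C$ independent of $\sigma$.

Let $w=e^{\theta\Psi}\chi u$. It vanishes on $\partial I$. As $t\to0$ or $t\to\tau$, the $H^2$ norms of $w$ and $w_t$ decay faster than any power of $1/\theta$. We have $e^{\theta\Psi}P(\chi u)=Sw+Aw$, where
$$
Sw=-w_{yy}-Vw,\qquad V=\theta'\Psi+\theta^2\Psi'^2,\qquad Aw=w_t+2\theta\Psi'w_y+\theta q'w+2is^2q^2w .
$$
Write $(f,g)=\operatorname{Re}\iint f\bar g$. Integration by parts gives
$$
\begin{aligned}
(-w_{yy},\,w_t)&=0,\\
(-w_{yy},\,2\theta\Psi'w_y+\theta q'w)&=\iint\big(2\theta q'|w_y|^2-\tfrac12\theta q'''|w|^2\big)-\int_0^\tau\theta\,[\Psi'|w_y|^2],\\
(-w_{yy},\,2is^2q^2w)&=\iint4s^2qq'\operatorname{Im}(w_y\bar w),\\
(-Vw,\,Aw)&=\iint\big(\tfrac12V_t+\theta\Psi'V_y\big)|w|^2 .
\end{aligned}
$$
Put
$$
N=\theta|w_y|^2+\theta^3\Psi'^2|w|^2,\qquad R=\tfrac12\theta''\Psi+2\theta\theta'\Psi'^2-\tfrac12\theta q'''.
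$$
Adding the four identities and using $(Sw,Aw)\le\frac12\iint|Sw+Aw|^2$, we get
$$
\iint2q'\big(N+2s^2q\operatorname{Im}(w_y\bar w)\big)+\iint R|w|^2\le\int_0^\tau\theta\,[\Psi'|w_y|^2]+\tfrac12\iint e^{2\theta\Psi}|P(\chi u)|^2.\tag{6}
$$

We use the inequality $N\ge2\theta^2|q\,w\,w_y|$ twice. First, since $s^2\le\theta^2/\rho$, the first integral in (6) is at least $2m(1-1/\rho)\iint N$. Second,
$$
m\theta^2\|w\|^2\le\theta^2\int_Iq'|w|^2=-2\theta^2\operatorname{Re}\int_Iq\,w_y\bar w\le\int_IN.\tag{7}
$$
Since $|R|\le C\sigma^{-1}(\theta^2+\theta^3\Psi'^2)$, it follows that $\iint|R||w|^2\le C\sigma^{-1}\iint N$.

Fix $\sigma$ so large that the left side of (6) is at least $c\iint N$. By (7) it is then at least $c\iint|w|^2$. Finally, $w_y=e^{\theta\Psi}\chi u_y$ on $\partial I$, and $\theta e^{2\theta\Psi}\le C$ on $\operatorname{supp}\chi$. So the boundary term in (6) is at most $C\int_0^\tau b$. ∎

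Let $\kappa>D$. Choose $\rho>1$ with $\kappa/\rho>D$, and apply Lemma 1 with $\chi=1$ and $\Psi=Q-\kappa/\rho$. On $J\times I$ we have $e^{2\theta\Psi}\ge ce^{-2\kappa s}$. Since $\|u(t)\|$ is nonincreasing, we obtain, for every $\tau>0$,
$$
\|u(\tau)\|^2\le Ce^{2\kappa s}\int_0^\tau b\qquad\text{for all }s\ge0.\tag{8}
$$

## 4. Dissipation up to the observation, and the upper bound

**Lemma 2.** *Let $0<\gamma<a$ and $0\le t_0<t_1<t_2$. For large $s$, all solutions of (2) satisfy*
$$
\|u(t_2)\|^2\le Cs\,e^{-2\gamma s(t_2-t_1)}\|u(t_0)\|^2+C\int_{t_0}^{t_2}b .
$$

*Proof.* **Step 1: an energy identity.** For a fixed $\alpha>0$ put
$$
p=qq'/\alpha\in C^2(\bar I),\qquad v=u_y+\mu pu,
$$
$$
X=\|u_y\|,\qquad Y=\|v\|,\qquad Z=\sqrt s\,\|u\| .
$$
Since $|p|\ge c|y|$ and $\mu pu=v-u_y$,
$$
\|yu\|\le C(X+Y)/s.\tag{9}
$$
From $P(u_y)=-2\alpha\mu^2pu$ and $P(pu)=-2p'u_y-p''u$ we get
$$
Pv+2\alpha\mu v=2\mu\big((\alpha-p')u\big)_y+\mu p''u .
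$$
On $\partial I$ we have $u=u_{yy}=0$, so $v=u_y$ and $v_y=\mu pu_y$ there. Multiply by $\bar v$, integrate over $I$ and take real parts:
$$
\tfrac12(Y^2)'+\|v_y\|^2+2\alpha sY^2=s\,[p|u_y|^2]-2\operatorname{Re}\langle\mu(\alpha-p')u,v_y\rangle+\operatorname{Re}\langle\mu p''u,v\rangle .
$$
The middle term on the right is at most $\|v_y\|^2+2s^2\|(\alpha-p')u\|^2$. Hence
$$
\tfrac1{2s}(Y^2)'+2\alpha Y^2\le Cb+2s\|(\alpha-p')u\|^2+C\|u\|\,Y.\tag{10}
$$

**Step 2: a Lyapunov functional.** Take $\alpha=a$ and $s\ge1$. Then $p'(0)=a$, so (9) gives
$$
\|(a-p')u\|\le C(X+Y)/s.
$$
Since $2spu=(1-i)(v-u_y)$,
$$
s\int_Ip'|u|^2=-\operatorname{Re}\langle2spu,u_y\rangle\le X^2+\sqrt2\,XY .
$$
Together these give
$$
aZ^2\le X^2+\sqrt2\,XY+Cs^{-1/2}(X+Y)Z,
$$
and in particular $Z\le C(X+Y)$. Write $\mathcal R=s^{-1/2}(X^2+Y^2)$. The last inequality, (3) and (10) become
$$
aZ^2\le X^2+\sqrt2\,XY+C\mathcal R,\qquad \tfrac1{2s}(Z^2)'=-X^2,\qquad \tfrac1{2s}(Y^2)'\le-2aY^2+C\mathcal R+Cb .
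$$
Let $\delta=a-\gamma$ and $E=Y^2+\delta Z^2$. Using $\gamma<a$, we obtain
$$
\tfrac1{2s}E'+\gamma E\le-\Big(aY^2-\sqrt2\,\delta XY+\frac{\delta^2}{a}X^2\Big)+C\mathcal R+Cb .
$$
The quadratic form in parentheses is positive definite, since its discriminant is $-2\delta^2$. So it absorbs $C\mathcal R$ for large $s$, and
$$
\tfrac1{2s}E'+\gamma E\le Cb.\tag{11}
$$

**Step 3: integration.** By (3) there is $t_*\in(t_0,t_1)$ with $X(t_*)^2\le C\|u(t_0)\|^2$. By Poincaré's inequality, $E\le Cs^2X^2$. Integrating (11) from $t_*$ to $t_2$ gives
$$
\delta s\|u(t_2)\|^2\le E(t_2)\le Cs^2e^{-2\gamma s(t_2-t_1)}\|u(t_0)\|^2+Cs\int_{t_0}^{t_2}b .
$$
Dividing by $\delta s$ completes the proof. ∎

**Proof that $T_c\le T_{\max}$.** Let $\kappa>0$ be any number for which (8) holds for every $\tau>0$, and let $T>\kappa/a$. Choose $\gamma\in(0,a)$ and $\tau>0$ with $\gamma(T-2\tau)>\kappa$. Lemma 2 with $(t_0,t_1,t_2)=(\tau,2\tau,T)$, followed by (8), gives for large $s$
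$$
\|u(T)\|^2\le C\big(s\,e^{2s(\kappa-\gamma(T-2\tau))}+1\big)\int_0^Tb\le C\int_0^Tb .
$$
For bounded $s$, (4) follows from (8) with $\tau=T$. Therefore
$$
T_c\le\kappa/a.\tag{12}
$$
By Section 3 this applies to every $\kappa>D$, so $T_c\le D/a$. ∎

## 5. The lower bound

When $q(y)=y$, the Gaussian $\psi=e^{-\mu Q}$ solves $-\psi''+\mu^2q^2\psi=\mu\psi$. In general a bounded correction of the exponent is enough. We impose no boundary condition on $\psi$.

**Lemma 3.** *For large $s$ there are $\lambda\in\mathbb C$ and $\psi\in C^2(\bar I)$ such that $-\psi''+\mu^2q^2\psi=\lambda\psi$ and*
$$
|\lambda-\mu a|\le C\sqrt s,\qquad ce^{-sQ}\le|\psi|\le Ce^{-sQ},\qquad|\psi'|\le Cse^{-sQ}.
$$

*Proof.* Put $\psi=\exp\big(-\mu Q-\int_0^yh\big)$. It suffices to find $\lambda$ as stated and $h\in C^1(\bar I)$, with $\|h\|_\infty\le C$, such that
$$
h'-2\mu qh=h^2-\mu q'+\lambda.\tag{13}
$$

Since $2Q\ge my^2$, the substitution $y=z/\sqrt s$ and dominated convergence give
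$$
\sqrt s\int_Ie^{-2\mu Q}\longrightarrow\int_{\mathbb R}e^{-(1+i)az^2}\,dz\ne0\qquad(s\to\infty).\tag{14}
$$
For large $s$ and $f\in C(\bar I)$ we may therefore define
$$
Mf=\frac{\int_Ie^{-2\mu Q}f}{\int_Ie^{-2\mu Q}},
$$
$$
Lf(y)=e^{2\mu Q(y)}\int_{-\ell_-}^ye^{-2\mu Q}(f-Mf)=-e^{2\mu Q(y)}\int_y^{\ell_+}e^{-2\mu Q}(f-Mf).
$$
Then $(Lf)'-2\mu q\,Lf=f-Mf$.

Let $\omega=\sqrt s+s|q|$. For $0\le y\le z$ we have $2(Q(z)-Q(y))\ge m(z-y)^2$. Using also $Q'=q$, we get for $y\ge0$
$$
\int_y^{\ell_+}e^{-2s(Q(z)-Q(y))}\omega(z)\,dz\le\sqrt s\int_0^\infty e^{-smz^2}\,dz+\frac12=C .
$$
The same bound holds for $\int_{-\ell_-}^y$ when $y\le0$. Consequently
$$
|f|\le\omega\quad\Longrightarrow\quad|Mf|\le C\sqrt s\quad\text{and}\quad\|Lf\|_\infty\le C.\tag{15}
$$
Indeed, the first conclusion follows from the two bounds at $y=0$ and (14). It gives $|f-Mf|\le C\omega$. The second conclusion then follows from the first formula for $Lf$ when $y\le0$, and from the second formula when $y\ge0$.

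Let $f_0=\mu(a-q')$. Then $|f_0|\le Cs|y|\le C\omega$. By (15), $\|Lf_0\|_\infty\le C_0$ for a constant $C_0$, and $\|Lf\|_\infty\le Cs^{-1/2}\|f\|_\infty$ for every $f$. So for large $s$ the map $h\mapsto L(f_0+h^2)$ is a contraction of the closed ball of radius $C_0+1$ in $C(\bar I)$.

Its fixed point is $C^1$ and solves (13) with $\lambda=\mu a-M(f_0+h^2)$. By (15), $|\lambda-\mu a|\le C\sqrt s$. ∎

**Proof that $T_c\ge T_{\min}$.** Let $0<T<d/a$ and let $s$ be large, so that $\operatorname{Re}\lambda\ge0$. Let $\phi$ be the affine function equal to $\psi$ on $\partial I$. Then $|\phi|+|\phi'|\le Ce^{-sd}$. Put
$$
f=\psi-\phi\in H^2\cap H^1_0,\qquad g=(K-\lambda)f=(\lambda-\mu^2q^2)\phi .
$$
By Lemma 3 and the bound $Q\le Cy^2$,
$$
\|f\|\ge cs^{-1/4},\qquad|f'|\le Cse^{-sd}\ \text{ on }\partial I,\qquad\|g\|\le Cs^2e^{-sd}.
$$

Write $u(t)=e^{-tK}f=e^{-\lambda t}f+r(t)$. Then
$$
r(0)=0,\qquad r_t+\lambda r=-e^{-tK}g,\qquad(K-\lambda)r=e^{-tK}g-e^{-\lambda t}g .
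$$
By (3), $e^{-tK}$ is a contraction. For $t\le T$, the first two relations therefore give $\|r\|\le T\|g\|$. The third then gives $\|r_{yy}\|\le Cs^2\|g\|$. Since $r_y$ has mean zero, $\|r_y\|_\infty\le C\|r_{yy}\|$. Hence
$$
\Big(\int_0^Tb\Big)^{1/2}\le Cs^4e^{-sd},\qquad\|u(T)\|\ge cs^{-1/4}e^{-aTs-C\sqrt s}-Cs^2e^{-sd}.
$$
As $aT<d$, these bounds contradict (4) when $n\to\infty$. ∎

This completes the proof of Theorem A.

## 6. The exact critical time

We now prove Theorem B. By (12) and Theorem A, it suffices to prove (8) for every $\kappa>d$ and every $\tau>0$. Replacing $q(y)$ by $-q(-y)$ on the reflected interval if necessary, we assume that $d=Q(\ell_+)$. Fix $\kappa>d$.

**Claim.** *There is $\beta>0$, independent of $\tau$, such that for each $\tau>0$ and all large $s$ (depending on $\tau$),*
$$
\|u(\tau)\|^2\le e^{-\beta s}\|u(0)\|^2+e^{2\kappa s}\int_0^\tau b.\tag{16}
$$

*The claim implies Theorem B.* Fix an integer $j$ with $j\beta\ge2(D+1)$. Apply (16) on $j$ consecutive intervals of length $\tau$, starting at time $\tau$. Then bound $\|u(\tau)\|$ by (8) with exponent $D+1$. For large $s$ this gives
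$$
\|u((j+1)\tau)\|^2\le e^{-j\beta s}\|u(\tau)\|^2+e^{2\kappa s}\int_\tau^{(j+1)\tau}b\le Ce^{2\kappa s}\int_0^{(j+1)\tau}b .
$$
For bounded $s$ the final bound holds by Section 3. Since $j$ does not depend on $\tau$, the time $(j+1)\tau$ is arbitrary. This proves (8) with exponent $\kappa$.

*Proof of the claim.* **Step 1: the region $y\ge-\eta$.** For $0<\eta<\ell_-/3$ put
$$
\Psi(y)=Q(y)-d+2|q(-3\eta)|\,(y-\ell_+)-\eta .
$$
On $[-3\eta,\ell_+]$ this function is negative and strictly increasing, and $\Psi'\ge|q|$. As $\eta\to0$ we have $|\Psi(-\eta)|\to d$. So we can fix $\eta$ and $k$ such that
$$
|\Psi(-\eta)|<k<\min\{\kappa,|\Psi(-2\eta)|\}.
$$
Put $\beta=|\Psi(-2\eta)|-k>0$. None of these choices depends on $\tau$.

Apply Lemma 1 with $\rho=k/|\Psi(-\eta)|$ and a cutoff $\chi$ equal to $0$ for $y\le-3\eta$ and to $1$ for $y\ge-2\eta$. On $J\times[-\eta,\ell_+]$ we have $\theta\Psi\ge-ks-C$.

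The source $P(\chi u)=-2\chi'u_y-\chi''u$ is supported in $-3\eta\le y\le-2\eta$, where $\theta\Psi\le-(k+\beta)s$. By Poincaré's inequality and (3), $\iint|P(\chi u)|^2\le C\|u(0)\|^2$. With $U(t)=\int_{-\eta}^{\ell_+}|u(t,y)|^2\,dy$, estimate (5) gives
$$
\int_JU\le Ce^{2ks}\int_0^\tau b+Ce^{-2\beta s}\|u(0)\|^2.\tag{17}
$$

**Step 2: fast dissipation elsewhere.** Use the notation of Step 1 of the proof of Lemma 2, now with $\alpha=2\beta/|J|$. By (9),
$$
\|u\|^2\le U+\eta^{-2}\|yu\|^2\le U+Cs^{-2}(X^2+Y^2).
$$
The right side of (10) is at most $Cb+Cs\|u\|^2+Y^2/s$. Together with (3), this shows that $E=Y^2+Z^2$ satisfies, for large $s$,
$$
\tfrac1{2s}E'+\alpha E\le-\alpha Y^2-X^2+Cs^{-1}(X^2+Y^2)+C(b+sU)\le C(b+sU).
$$
This is (11) with $\alpha$ in place of $\gamma$ and $b+sU$ in place of $b$. Integrate it as in Step 3 of that proof, with $[t_0,t_2]=J$ and $t_1$ the midpoint of $J$. Since $\|u(t)\|$ is nonincreasing and $2\alpha(t_2-t_1)=2\beta$, we get
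$$
\|u(\tau)\|^2\le Cse^{-2\beta s}\|u(0)\|^2+C\int_J(b+sU).
$$
Inserting (17) gives
$$
\|u(\tau)\|^2\le Cse^{-2\beta s}\|u(0)\|^2+Cse^{2ks}\int_0^\tau b .
$$
Since $k<\kappa$, this implies (16) for large $s$. ∎
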